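\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}

\title[Optimal light efficiency of holographic ring traps]{Smooth holographic ring traps for ultracold atoms at the optimal light efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much light a phase-only spatial light modulator must discard to generate an accurate ring trap with rotating bright spots. For an ideal $N\times N$ pixel device under Gaussian illumination, we construct holograms which lose a fraction $N^{-2/3+o(1)}$ of the light, whilst the intensity error at every point of the ring and its dark centre falls faster than any power of $N$. We prove that the exponent $2/3$ is optimal. The holograms vary continuously through the stirring sequence, and the same law holds for a wide class of trap shapes. The results are analytic and asymptotic, and we comment on their application to a real device.
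\end{abstract}

\section{Introduction}

In 2007, Ryu \etal \cite{Ryu} observed persistent flow of a Bose--Einstein condensate in a toroidal trap. Ring traps with a rotating perturbation have since been used to drive phase slips \cite{Wright} and to reveal hysteresis between circulation states \cite{Eckel}. Such experiments need a potential which is smooth on the scale of the chemical potential, and enough light to hold the atoms.

Bruce \etal \cite{Bruce} showed that one phase-only Spatial Light Modulator (SLM) can supply both the ring and the stirring. Using the Mixed-Region Amplitude Freedom (MRAF) algorithm \cite{Pasienski}, they obtained a ring with two movable bright spots whose rms error was $0.6\%$ in calculation and $3.88\%$ after camera feedback. The trap received $3\%$ of the incoming light, partly because MRAF gains accuracy by sending light into a noise region.

Both figures have since been improved, using intensity offsets \cite{Gaunt}, conjugate gradient minimisation \cite{Harte}, refined feedback \cite{Bruce15} and models of pixel crosstalk \cite{Schroff}. The last of these gave measured errors below $2\%$ at efficiencies of $15$--$40\%$. Swan \etal \cite{Swan,Torchylo} extended geometrical beam shaping \cite{Romero} to general patterns through optimal transport. With this as the starting point for MRAF, they computed errors of $0.17$--$0.96\%$ at efficiencies of $53$--$85\%$ on standard targets. In one further example they reached machine precision on the computational grid at $85\%$. These numerical results leave open how much light accuracy really costs.

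Rigorous bounds are known for the efficiency of phase elements \cite{Wyrowski} and of pixelated array generators \cite{Arrizon}, and for the error in shaping light along the optical axis \cite{Gemmer}. Closest to the present work, Wen \etal \cite{Wen} showed by a transport construction that large tweezer arrays attain an upper bound set by the illumination, the lattice and the pixel size. Their law is a limit for the intensities at the sites of a lattice. A superfluid explores the whole of a continuous potential, so here the light must be controlled at every point.

We show that a continuous trap can approach the pixel limit on efficiency with an error smaller than any power of the space--bandwidth product, and we find the optimal exponent of this approach. We first state the result and prove that no hologram can do better. We then construct the holograms. The main step is a stationary phase estimate which remains uniform as the transport problem degenerates in the dark parts of the pattern. Finally, we discuss the stirring sequence and the imperfections of a real SLM.

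\section{Stirring a Ring Trap at the Efficiency Limit}\label{sect:limit}

Far-detuned light gives a potential proportional to its intensity. We measure position $y$ in the focal plane in units of the radius $L$ of the signal region, which is the whole disc $|y|\le1$. The target is the pattern of \cite{Bruce} with a dark border,
\begin{equation}
\fl I(y)\propto\chi(|y|)\left[I_0\rme^{-2(|y|-R)^2/w^2}+I_p\rme^{-2|y-y_\theta|^2/w^2}+I_p\rme^{-2|y+y_\theta|^2/w^2}\right]
\label{eqn:ring}
\end{equation}
where $R$ is the radius of the ring, $w$ is its waist, $I_0>0$, $I_p\ge0$ and $y_\theta=R(-\sin\theta,\cos\theta)$. The atoms are stirred by advancing $\theta$, after which $I_p$ is ramped to zero. The cutoff $\chi$ equals one on any chosen annulus containing the trap, and vanishes near $|y|=0$ and from some radius below $1$ outwards. Its edges are rescaled copies of the step $\rme^{-1/s}/(\rme^{-1/s}+\rme^{-1/(1-s)})$, $0<s<1$.

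More generally, we call a target $I\ge0$ \emph{soft-edged} if it has compact support in $|y|<1$, has $\int I=1$, and all of its roots $I^{1/k}$, $k=1,2,\dots$, are smooth. The normalised pattern (\ref{eqn:ring}) is soft-edged, since the bracket is smooth and positive on the support of $\chi$ and every root of the step is smooth.

We use the standard scalar model of a pixelated SLM, with unit fill factor, continuously adjustable phases and a field which is constant on each pixel \cite{Arrizon,Wen}. The aperture, in units of its side $D$, is $Q=[-1/2,1/2]^2$. The pixels have centres $x_{jk}$ and phases $\phi_{jk}$, for $0\le j,k<N$. The illumination is a Gaussian amplitude $g(x)$ of any fixed waist, scaled so that the power on the aperture is $N^{-2}\sum g(x_{jk})^2=1$. The focal field is
\begin{equation}
E(y)=\sigma(y)\frac{\beta}{2\pi N^2}\sum_{j,k}g(x_{jk})\rme^{\rmi\phi_{jk}}\rme^{-\rmi\beta x_{jk}\cdot y}
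\label{eqn:field}
\end{equation}
where $\beta=2\pi DL/\lambda f$ is the space--bandwidth product for wavelength $\lambda$ and focal length $f$. The envelope of one pixel is $\sigma(y)={\rm sinc}(\beta y_1/2N)\,{\rm sinc}(\beta y_2/2N)$, with ${\rm sinc}\,s=\sin s/s$. We take $1\le\beta\le N$, so that the signal region lies within the central diffraction zone $|y_1|,|y_2|\le\pi N/\beta$.

A hologram has \emph{efficiency} $\eta$ and \emph{error} $\delta$ if
\begin{equation}
\left||E(y)|^2-\eta I(y)\right|\le\delta\qquad\mbox{for every }|y|\le1.
\label{eqn:error}
\end{equation}
This is stronger than an rms criterion on a grid. It includes the dark centre and all points between samples, and it bounds the largest bump in the potential. The natural unit of efficiency is the pixel limit familiar from spot arrays \cite{Arrizon,Wen},
\begin{equation}
\frac{1}{\eta_{\rm pix}}=\int\frac{I}{\sigma^2}\,\rmd^2y=1+\frac{\beta^2}{12N^2}\int|y|^2I\,\rmd^2y+O\!\left(\frac{\beta^4}{N^4}\right).
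\label{eqn:pix}
\end{equation}
The remainder is non-negative, because $(s/\sin s)^2\ge1+s^2/3$.

\medskip\noindent{\bf Theorem.} {\it Fix a soft-edged target and the waist of the illumination.

(a) Let $0<\epsilon\le1/2$ and $n\ge1$. There is a $\beta_0$ such that, if $\beta\ge\beta_0$ and $N\ge\beta^{1+\epsilon}$ is a power of two, every efficiency
\begin{equation}
0\le\eta\le\eta_{\rm pix}\left(1-\beta^{-1+\epsilon}\right)
\label{eqn:attain}
\end{equation}
is attained with error $\delta\le\beta^{-n}$. For the ring (\ref{eqn:ring}), one $\beta_0$ serves for all $\theta$ and all $I_p/I_0$ in a bounded interval, and each $\rme^{\rmi\phi_{jk}}$ depends continuously on $\theta$, $I_p$ and $\eta$.

(b) Every hologram satisfies $\eta\le\eta_{\rm pix}(1+4\delta)$. There is also a $c>0$ such that, whenever $\beta\le cN$, every hologram satisfies}
\begin{equation}
\eta\le\eta_{\rm pix}\left(1-c\beta^{-1}+4\delta\right).
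\label{eqn:bound}
\end{equation}

The least loss beyond the pixel limit is therefore $\beta^{-1+o(1)}$, whichever order of accuracy $n>1$ is demanded. Increasing $\beta$, for instance with a shorter focal length, reduces this loss but raises the pixel loss in (\ref{eqn:pix}). The two balance at $\beta=N^{2/3}$. For any $\epsilon>0$ and $n$, and all sufficiently large powers of two $N$, part (a) then gives
\begin{equation}
1-\eta\le N^{-2/3+\epsilon},\qquad\delta\le N^{-n}.
\label{eqn:law}
\end{equation}
Conversely, for large $N$ any hologram with $\delta\le1/N$ loses at least a constant times $N^{-2/3}$. This follows from (\ref{eqn:bound}) if $\beta\le N^{2/3}$, and otherwise from (\ref{eqn:pix}) and the first bound in (b).

We now prove (b). Put $V_{jk}=g(x_{jk})\rme^{\rmi\phi_{jk}}$ on the aperture and $V_{jk}=0$ for all other integers $j,k$. By Parseval's identity, $E/\sigma$ has unit power in the central zone. Since $\beta\le N$, the integral of $\sigma^{-2}$ over the signal region is less than $4$. By (\ref{eqn:error}), the power $P$ of $E/\sigma$ in the rest of the zone satisfies
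\begin{equation}
0\le P\le1-\eta/\eta_{\rm pix}+4\delta,
\label{eqn:P}
\end{equation}
which is the first bound.

The second bound comes from the edge of the aperture. Let $h$ be a function whose Fourier transform $\hat h$ is smooth, lies between $0$ and $1$, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $\bar V$ be the convolution of $V$, in the index $j$, with $(\beta/N)h(\beta j/N)$. By Poisson summation this multiplies $E/\sigma$ by $\hat h(y_1)$ in the central zone. Hence $W=V-\bar V$ has $N^{-2}\sum|W_{jk}|^2\le P$.

Between neighbouring values of $j$, $\bar V$ changes by at most $C_1\beta/N$, where $C_1=\max_Qg\int|h'|$. Write $g_{\min}=\min_Qg$, $c_0=\min(1,g_{\min}/2C_1)$ and $d=\lfloor c_0N/\beta\rfloor$. For $0\le j<d$ and $0\le k<N$ we have $|V_{jk}|\ge g_{\min}$ and $V_{j-d,k}=0$, so $|W_{jk}-W_{j-d,k}|\ge g_{\min}/2$. Each of these $Nd$ disjoint pairs contributes at least $g_{\min}^2/8$ to $\sum|W_{jk}|^2$. If $\beta\le c_0N$, this gives $P\ge c_0g_{\min}^2/(16\beta)$, and (\ref{eqn:bound}) follows from (\ref{eqn:P}).

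\section{Holographic Implementation}

To prove (a), we choose a focal field with exactly the required intensity, whose amplitude in the SLM plane lies just below the illumination. We then encode it in pure phases. This two-stage plan is familiar from complex-amplitude holography and from Kahane's flat polynomials \cite{Kahane}, and the choice of phase by optimal transport follows \cite{Swan}.

Throughout, $\beta$ is large and
\begin{equation}
K=\beta^{\epsilon/4},\qquad\mbox{so that}\quad\beta^{-1+\epsilon}=K^4/\beta\quad\mbox{and}\quad N\ge K^4\beta.
\end{equation}
Positive constants $c$ and $C$ may depend on the target, the waist, $\epsilon$, $n$ and the order of any derivative. They do not depend on $\beta$, $N$, $\eta$ or position, and ``bounded'' and ``comparable'' refer to such constants. We use two results on the Monge--Amp\`ere equation.

\smallskip\noindent{\it Contraction theorem} \cite{Brenier,Caff00,Fathi}. Let $\rho$ be a smooth positive density on the plane with finite second moment and $\int\rho=\int_Qg^2$. Suppose that the Hessians satisfy $-D^2\ln\rho\le\kappa_1$ and $-D^2\ln g^2\ge\kappa_2>0$. Then there is a convex function $S$, unique up to a constant, whose gradient carries $\rho$ to the restriction of $g^2$ to $Q$. This gradient is Lipschitz with constant $\sqrt{\kappa_1/\kappa_2}$.

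\smallskip\noindent{\it Interior estimates} \cite{Caff90,Figalli}. Let $\Sigma$ be an open convex set lying between concentric discs of radii $1$ and $2$. Let $v$ be convex, vanish on $\partial\Sigma$ and solve $\det D^2v=F$ in the Alexandrov sense, where $F$, $1/F$ and the Lipschitz constant of $F$ are at most $M$. Then $|v(z)|^2\le CM\,{\rm dist}(z,\partial\Sigma)$. On the points at distance at least $\ell$ from $\partial\Sigma$, the $C^{2,1/2}$ norm of $v$ is bounded in terms of $M$ and $\ell$ alone.

\medskip\noindent{\it Step 1: the focal field.} We compensate for the pixel envelope and define
\begin{equation}
G=\frac{\sqrt{\eta I}}{\sigma},\qquad B=\frac{b}{\pi}\rme^{-|y|^2},\qquad\rho=G^2+B
\end{equation}
where $G=0$ outside the signal region and $b$ is chosen so that $\int\rho=\int_Qg^2$. The background $B$ is used only to compute a phase. Unlike the offset of \cite{Gaunt}, it will not appear in the trap.

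Since $\int_Qg^2=1+O(N^{-2})$ and $\int G^2=\eta/\eta_{\rm pix}$, equation (\ref{eqn:attain}) gives $K^4/(2\beta)\le b\le2$. Thus
\begin{equation}
cK^4/\beta\le B\le\rho\le C\qquad\mbox{for }|y|\le3.
\label{eqn:floor}
\end{equation}

For any $k$ we may write $\sqrt I=J^k$ with $J$ smooth, so that $|\partial^\alpha\sqrt I|\le CJ^{k-|\alpha|}$ for $|\alpha|\le k$. The derivatives of $1/\sigma$ are bounded on the signal region. Taking $k$ large and using (\ref{eqn:floor}), we find $|\partial^\alpha G|\le CG^{1-\epsilon/2}\le CK\sqrt\rho$. Together with $G\le\sqrt\rho$, this gives
\begin{equation}
|\partial^\alpha G|\le CK^{|\alpha|}\sqrt\rho,\qquad|\partial^\alpha\rho|\le CK^{|\alpha|}\rho\qquad\mbox{for }|y|\le3.
\label{eqn:soft}
\end{equation}

Outside the signal region $\rho$ is Gaussian, so $-D^2\ln\rho\le CK^2$ everywhere. The contraction theorem supplies a convex $S$, normalised by $S(0)=0$, whose gradient takes values in $Q$. Its Hessian $H$ satisfies, almost everywhere,
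\begin{equation}
g(\nabla S)^2\det H=\rho,\qquad c\rho/K\le H\le CK.
\label{eqn:MA}
\end{equation}
The equation is the change of variables formula, and it also holds in the Alexandrov sense because $\nabla S$ is Lipschitz. The lower bound follows from the upper bound and $\det H\ge c\rho$, as there are only two eigenvalues. In particular $S$ is strictly convex and $\nabla S$ is injective.

Our focal field, and its transform in the SLM plane, are
\begin{equation}
\psi(y)=\rmi G(y)\rme^{-\rmi\beta S(y)},\qquad a(x)=\frac{\beta}{2\pi}\int\psi(y)\rme^{\rmi\beta x\cdot y}\,\rmd^2y.
\label{eqn:a}
\end{equation}
We must show that $|a|<g$ on the aperture and that $a$ is negligible outside it. Ordinary stationary phase does not suffice, since $\det H$ can be almost as small as $1/\beta$ where the target is dark.

\medskip\noindent{\it Step 2: local coordinates.} We claim that $S$ is smooth near each point with $|y|\le2$, and is uniformly regular after the following rescaling. Put
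\begin{equation}
t=t(y)=\rho(y)/K^3,\qquad T_y=\sqrt t\,H(y)^{-1/2},
\end{equation}
\begin{equation}
u_y(z)=\left[S(y+T_yz)-S(y)-\nabla S(y)\cdot T_yz\right]/t.
\end{equation}
Then $u_y$ and its gradient vanish at $0$, where its Hessian is the identity. There is a constant $r>0$ with these properties.

\begin{enumerate}
\item[(P1)] $\|T_y\|\le C/K$. On $|z|\le r$ we have $1/2\le D^2u_y\le2$, and the $z$-derivatives of every order of $u_y$ and of $G(y+T_yz)/\sqrt{\rho(y)}$ are bounded.
\item[(P2)] If $y'=y+T_yz$ with $|z|\le r$, then $\rho$ and $B$ at $y'$ are comparable to their values at $y$. The matrix $T_{y'}^{-1}T_y$ and its inverse are bounded.
\item[(P3)] For any $x$, put $q=T_y(\nabla S(y)-x)/t$. If $|q|<r/2$, then $x=\nabla S(y+T_yz)$ for some $|z|\le2|q|$.
\end{enumerate}

To prove this, consider the disc of radius $1/K$ about $y$. On it $\rho$ is comparable to $\rho(y)$, by (\ref{eqn:soft}). By (\ref{eqn:MA}), on its boundary $S$ exceeds its tangent plane at $y$ by at least $ct$. For a small constant $c_1$, the convex set where this excess is less than $c_1t$ therefore lies inside the disc.

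By John's lemma we can write that set as $y+\Lambda\Sigma$, where $\Lambda$ is linear and $\Sigma$ lies between discs of radii $1$ and $2$ with a common centre $z_c$. Necessarily $\|\Lambda\|\le1/K$. The function
\begin{equation}
v(z)=\frac{S(y+\Lambda z)-S(y)-\nabla S(y)\cdot\Lambda z}{c_1t}-1
\end{equation}
vanishes on $\partial\Sigma$, has minimum $v(0)=-1$, and solves
\begin{equation}
\det D^2v=\nu\,\frac{\rho(y+\Lambda z)}{\rho(y)\,g(\nabla S(y+\Lambda z))^2}
\label{eqn:v}
\end{equation}
for a number $\nu>0$. The factor multiplying $\nu$ lies between $c$ and $C$. It has a bounded Lipschitz constant, by (\ref{eqn:soft}) and because $\|H\|\,\|\Lambda\|\le C$. The comparison principle gives
\begin{equation}
c\sqrt\nu\,(|z-z_c|^2-1)\ge v(z)\ge C\sqrt\nu\,(|z-z_c|^2-4),
\end{equation}
so $\min v=-1$ forces $\nu$ to be comparable to one.

The interior estimates now show that $\Sigma$ contains a disc of fixed radius about $0$ on which $v$ is bounded in $C^{2,1/2}$. By (\ref{eqn:v}), $c\le D^2v\le C$ there. For higher derivatives, note that
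\begin{equation}
\nabla S(y+\Lambda z)=\nabla S(y)+H(y)\Lambda\,[D^2v(0)]^{-1}\nabla v(z)
\end{equation}
and that the matrix multiplying $\nabla v$ is bounded. The right side of (\ref{eqn:v}) is thus a function of $z$ and $\nabla v$ with bounded derivatives of every order. Differentiating the equation and applying the interior Schauder estimates \cite{GT} bounds each derivative of $v$ on a smaller fixed disc.

The matrix $\Gamma=\Lambda^{-1}T_y$ satisfies $\Gamma^{\rm T}D^2v(0)\Gamma=1/c_1$, so it and its inverse are bounded. Since $u_y(z)=c_1[v(\Gamma z)+1]$, (P1) follows for small $r$, using (\ref{eqn:soft}) for $G$. The point $y'$ in (P2) then lies within $1/K$ of $y$, and $T_yH(y')T_y=tD^2u_y(z)$, which proves (P2).

For (P3), the function $u_y(z)+q\cdot z$ increases outwards on $|z|=r$, so it has an interior minimum. There $\nabla u_y(z)=-q$, which says that $x=\nabla S(y+T_yz)$. The bound on $z$ follows from $|\nabla u_y(z)|\ge|z|/2$.

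\medskip\noindent{\it Step 3: the field on the SLM.} Write $A=a/g$ and $S^*(x)=\max_{|y|\le2}[x\cdot y-S(y)]$. We prove two estimates. If $x=\nabla S(y_0)$ with $|y_0|\le2$, then
\begin{equation}
A(x)=\rme^{\rmi\beta S^*(x)}\left[\frac{G(y_0)}{\sqrt{\rho(y_0)}}+O\!\left(\frac{B(y_0)}{K\rho(y_0)}\right)\right].
\label{eqn:lit}
\end{equation}
If $x$ is not the image under $\nabla S$ of any point with $|y|\le3/2$, we call it \emph{unlit}. Every point outside $Q$ is unlit. At unlit points, for every $k$,
\begin{equation}
|a(x)|\le C_k\,\beta^{-k}(1+|x|)^{-3}.
\label{eqn:unlit}
\end{equation}

The integral in (\ref{eqn:a}) has phase $-\beta\Phi$, where $\Phi(y)=S(y)-x\cdot y$. Away from the stationary point, define the vector field
\begin{equation}
X=\frac{H^{-1}\nabla\Phi}{\nabla\Phi\cdot H^{-1}\nabla\Phi},\qquad X\cdot\nabla\Phi=1.
\end{equation}
An integration by parts replaces an amplitude $\tilde G$ by $(\rmi\beta)^{-1}{\rm div}(X\tilde G)$. Both $X$ and the divergence keep their form under affine changes of coordinates. We may therefore estimate the result of $l$ integrations by parts at each point $y$ in that point's own coordinates $z$.

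In these coordinates $\Phi=t[u_y(z)+q\cdot z]+{\rm const}$, with $q$ as in (P3). If $|q|\ge c$, then (P1) shows that $X$ and its $z$-derivatives at $z=0$ are bounded by $C/(t|q|)$. Moreover $\beta t\ge cK$ by (\ref{eqn:floor}). If $\tilde G$ has bounded $z$-derivatives, the new amplitude at $y$ is thus at most
\begin{equation}
C_l\,(K|q|)^{-l}.
\label{eqn:parts}
\end{equation}

Suppose that $x$ is unlit. Then $|q|\ge r/2$ throughout the support of $G$, by (P3) and $\|T_y\|\le C/K$. The smallest eigenvalue of $T_y/t$ is at least $c/\sqrt{tK}\ge c$, so also $|q|\ge c\,{\rm dist}(x,Q)$. Hence $|q|\ge c(1+|x|)$, and (\ref{eqn:parts}) with large $l$ proves (\ref{eqn:unlit}).

Suppose instead that $x=\nabla S(y_0)$ with $|y_0|\le2$, so that $\Phi(y_0)=-S^*(x)$. Let $\zeta$ be a fixed smooth cutoff in the coordinates of $y_0$, equal to one on $|z|\le r/2$ and supported in $|z|<r$. We split $G$ into $\zeta G$ and $(1-\zeta)G$.

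For the first part, the phase $u_{y_0}$ has one critical point, obeys $|\nabla u_{y_0}|\ge|z|/2$ and has bounded derivatives. The stationary phase formula \cite[Theorem 7.7.5]{Hormander} is uniform under these conditions. With large parameter $\beta t$, the contribution to $a(x)$ is
\begin{equation}
\frac{\rmi\beta}{2\pi}\,\det T_{y_0}\;\rme^{\rmi\beta S^*(x)}\,\frac{2\pi}{\rmi\beta t}\left[G(y_0)+O\!\left(\frac{\sqrt{\rho(y_0)}}{\beta t}\right)\right].
\end{equation}
By (\ref{eqn:MA}), $\det T_{y_0}/t=g(x)/\sqrt{\rho(y_0)}$. By (\ref{eqn:floor}), $1/(\beta t)\le CB/(K\rho)$ at $y_0$. This contribution therefore has the form (\ref{eqn:lit}).

For the second part, take $y$ in the support of $(1-\zeta)G$. If $|q|<r/2$, then (P3) and the injectivity of $\nabla S$ give $y_0=y+T_yz$ with $|z|\le2|q|$. By (P2),
\begin{equation}
r/2\le|T_{y_0}^{-1}(y-y_0)|\le C|q|.
\end{equation}
Thus $|q|\ge c$ in all cases. Property (P2), applied at $y_0$, also bounds the derivatives of $\zeta$ in the coordinates of $y$. By (\ref{eqn:parts}) this part is smaller than any power of $1/\beta$. It is absorbed in the error term because $B/(K\rho)\ge c/\beta$, and (\ref{eqn:lit}) is proved.

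\medskip\noindent{\it Step 4: the unused light.} Let $m=1-|A|^2$ on the enlarged square $2Q$. At unlit points $m\ge1/2$. Wherever (\ref{eqn:lit}) applies,
\begin{equation}
m(x)=\frac{B(y_0)}{\rho(y_0)}\left[1+O(1/K)\right].
\label{eqn:m}
\end{equation}
The margin reserved by the background thus exceeds the diffraction error everywhere, and $c/\beta\le m\le1$ on $2Q$.

The margin also varies slowly:
\begin{equation}
m(x')\le Cm(x)\qquad\mbox{for }x\in Q,\ |x'-x|\le1/\beta.
\label{eqn:slow}
\end{equation}
This is immediate if $x$ is unlit. Otherwise $x=\nabla S(y)$ with $|y|\le3/2$, and the vector $q$ formed from $x'$ and $y$ has length at most $\|T_y\|/(\beta t)\le C/K^2$. Then (P3), (P2) and (\ref{eqn:m}) give (\ref{eqn:slow}).

Lastly, $a$ is bounded on the plane and contains only spatial frequencies up to $\beta$. Bernstein's inequality gives $|\partial^\alpha a|\le C\beta^{|\alpha|}$, and the same bound holds for $A$ and $m$ on $2Q$.

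\medskip\noindent{\it Step 5: the pixel phases.} The double-phase method \cite{Hsueh} represents $A$ by the two phases $\arg A\pm\arccos|A|$, often arranged in a chequerboard \cite{Mendoza}. It is singular at the zeros of $A$, and the edge of the chequerboard diffracts light into the signal region. We modify it to remove both effects.

The function $S^*$ has Lipschitz constant $2$. Let $\omega$ be the convolution of $\beta S^*$ with a smooth non-negative kernel of unit mass, scaled to have radius $1/(40\beta)$. Then $|\omega-\beta S^*|\le1/20$, and $|\partial^\alpha\omega|\le C\beta^{|\alpha|}$ for $|\alpha|\ge1$. For large $\beta$, (\ref{eqn:lit}) and (\ref{eqn:unlit}) give $|{\rm Im}(A\rme^{-\rmi\omega})|\le1/10$ on $2Q$. We write $A$ as the mean of
\begin{equation}
Z_\pm=A\pm\frac{\rmi}{4}\,m\,\rme^{\rmi\omega}.
\end{equation}
These functions have no zeros. If $|A|\le1/2$, then $|{\rm Im}(Z_\pm\rme^{-\rmi\omega})|\ge3/16-1/10$, and otherwise $|Z_\pm|\ge1/2-3/16$. They also have modulus below one. Indeed $1-|A|\ge m/2$, so the triangle inequality shows that $m_\pm=1-|Z_\pm|^2$ lies between $m/4$ and $3m/2$.

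Let $s_j$ be the Prouhet--Thue--Morse sequence \cite{Allouche}, equal to $+1$ or $-1$ as the binary expansion of $j$ has an even or odd number of ones. Our hologram is
\begin{equation}
\phi_{jk}=\arg Z_{s_j}(x_{jk})+s_k\arccos|Z_{s_j}(x_{jk})|.
\label{eqn:hologram}
\end{equation}
At each pixel this gives the exact identity
\begin{equation}
g\rme^{\rmi\phi_{jk}}=a+s_j\,\frac{\rmi}{4}\,gm\rme^{\rmi\omega}+s_k\,gY_{s_j},\qquad Y_\pm=\frac{\rmi Z_\pm}{|Z_\pm|}\sqrt{m_\pm}.
\label{eqn:split}
\end{equation}

The square root needs care, because $m_\pm$ can be small. Taylor's theorem and the equivalence of norms on polynomials give, for $|\alpha|<l$,
\begin{equation}
|\partial^\alpha m_\pm(x)|\le C\ell^{-|\alpha|}\left(\sup|m_\pm|+\ell^{\,l}\sup|D^lm_\pm|\right)
\end{equation}
where the suprema are over the disc of radius $\ell$ about $x\in Q$. We take $\ell=1/(K\beta)$. By (\ref{eqn:slow}) the first term in the bracket is at most $Cm_\pm(x)$. The second is at most $CK^{-l}$, which is also at most $Cm_\pm(x)$ once $l\ge4/\epsilon$. Thus $|\partial^\alpha m_\pm|\le C(K\beta)^{|\alpha|}m_\pm$. By the chain rule, the derivatives of order $p$ of $gY_\pm$ and of $gm\rme^{\rmi\omega}$ are bounded on $Q$ by $C(K\beta)^p$. This remains true after multiplication by $\rme^{-\rmi\beta x\cdot y}$ with $|y|\le1$.

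We now insert (\ref{eqn:split}) into (\ref{eqn:field}). Fix an integer $p$ with $3p\epsilon/4\ge n+2$. For large $\beta$, $N$ is a multiple of $2^p$, so each row and column divides into whole blocks of $2^p$ pixels. On each block the signs are $s_0,\dots,s_{2^p-1}$ up to a common factor. If $\tau$ is the shift by one pixel, Prouhet's identity reads
\begin{equation}
\sum_{l=0}^{2^p-1}s_l\tau^l=\prod_{l=0}^{p-1}\left(1-\tau^{2^l}\right).
\end{equation}
The signed sum of a function over a block is therefore a finite difference of order $p$. It is bounded by $2^{p(p-1)/2}N^{-p}$ times the largest $p$th derivative.

We apply this in $j$ to the second term of (\ref{eqn:split}), and in $k$ at fixed $j$ to the third. Their total contribution to $E$ on the signal region is at most
\begin{equation}
C\beta\,(K\beta/N)^p\le C\beta K^{-3p}\le C\beta^{-n-1}.
\end{equation}
There is no edge term, since the blocks fill the aperture exactly.

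For the first term of (\ref{eqn:split}), equation (\ref{eqn:unlit}) lets us extend the sum to the infinite pixel lattice at a cost $O(\beta^{-n-1})$ in $E$. By Poisson summation, the extended sum is a sum of copies of $\psi$, displaced by multiples of $2\pi N/\beta$ along the axes. Only the undisplaced copy meets the signal region. Hence
\begin{equation}
E(y)=\rmi\sqrt{\eta I(y)}\,\rme^{-\rmi\beta S(y)}+O(\beta^{-n-1})\qquad\mbox{for all }|y|\le1,
\label{eqn:final}
\end{equation}
and $\delta\le\beta^{-n}$ for large $\beta$.

\medskip\noindent{\it Step 6: the stirring sequence.} The target enters our constants only through bounds on the derivatives of its roots. For (\ref{eqn:ring}) these are uniform in $\theta$ and in bounded $I_p/I_0$, so one $\beta_0$ serves for the whole sequence.

Now fix $\beta$ and $N$, and take a convergent sequence of parameters $(\theta,I_p,\eta)$. The potentials $S$ have uniformly bounded and uniformly Lipschitz gradients, so every subsequence has a further subsequence converging locally in $C^1$. The limit is convex, and its gradient carries the limiting $\rho$ to $g^2$ on $Q$. By uniqueness it is the potential for the limiting parameters. Thus $S$, $a$, $\omega$ and $Z_\pm$ depend continuously on the parameters. So does $\rme^{\rmi\phi_{jk}}$, because $Z_\pm\ne0$. This completes the proof of (a). In particular, the sequence of holograms closes after each revolution, and neighbouring frames can be made as similar as desired.

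\medskip
A real SLM departs from this model in several ways. First, it has a finite number $M$ of phase levels. For $M\ge3$ the point $\cos(\pi/M)\rme^{\rmi\phi_{jk}}$ lies in the polygon spanned by the allowed values, so each pixel can be rounded independently at random with this mean. By (\ref{eqn:field}), the field then has mean $\cos(\pi/M)E$ and standard deviation at most $(\beta/2\pi N)\sin(\pi/M)$ at each point. For the $256$ levels used in \cite{Bruce}, this costs a fraction $1.5\times10^{-4}$ of the light and adds an rms field error below $2\times10^{-3}\beta/N$. This error still vanishes at $\beta=N^{2/3}$, but the accuracy in (\ref{eqn:law}) requires $M$ to grow with $N$.

Second, the optics have aberrations. A known phase error on each pixel can be subtracted from (\ref{eqn:hologram}) at no cost. An unknown phase error in the SLM plane, with intensity-weighted rms value $\Delta$, changes $E$ by at most $\Delta$ in the $L^2$ norm, by Parseval's identity. Crosstalk, dead space and absorption are not modelled, so calibration and feedback \cite{Bruce,Bruce15,Schroff} remain necessary. Our efficiency also refers to the light which strikes the aperture, whereas the $3\%$ of \cite{Bruce} includes the loss from overfilling it.

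Finally, we have not evaluated $\beta_0$, and the theorem concerns traps which are many diffraction spots wide. With $\lambda=1060$~nm, $f=150$~mm and $D=6.14$~mm as in \cite{Bruce}, the spot size $\lambda f/D\approx26~\mu$m is comparable to the $25~\mu$m waist proposed there. We therefore claim no numerical efficiency for that combination of parameters.

\section{Conclusion}

We have shown that an ideal phase-only SLM can generate a stirred ring trap with efficiency tending to one and a pointwise error smaller than any power of the pixel number. At that accuracy, the unavoidable loss consists of the pixel loss (\ref{eqn:pix}) and a diffraction loss $\beta^{-1+o(1)}$. Their balance gives the optimal law $N^{-2/3+o(1)}$. The exchange of a fixed fraction of the light for accuracy, seen in MRAF and its successors, is therefore avoidable for well-resolved traps.

The construction uses no symmetry of the target and places no condition on its topology. It applies equally to soft-edged ring lattices, rings with tunnelling barriers and disconnected traps. It remains open whether the factor $\beta^{\epsilon}$ can be replaced by a power of $\ln\beta$, and how well the hologram (\ref{eqn:hologram}) performs on present devices.

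\end{document}
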